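# Evaluating Organizational Effectiveness in Multi-Site Randomized Trials under Arbitrary Unmeasured Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

An organization's effectiveness is the part of its program impact that local conditions do not explain. Existing methods for multi-site randomized trials reach this quantity by assuming that the control group and the baseline covariates capture every relevant condition. We remove that assumption. We keep the usual random-effects premise that true effectiveness is normal and independent of local conditions. The conditions may be unmeasured, measured with error, non-normal, and nonlinearly related to program impact. We show that the Bayes-optimal ranking of organizations remains point identified, and that no other finite-variance scale family of effects has this property. Any Bayesian hierarchical model with normal effects that fits the data distribution recovers this ranking. With $J$ sites, a Dirichlet process model has ranking regret of order $1/J$ up to logarithms, although the regret for the effects themselves can decrease only logarithmically. We also construct confidence sets with finite-sample average coverage whose expected length converges to the smallest possible value at every finite-variance population. When reliability is low, protection against confounding adds nothing to this length. In the normal hierarchical model, the exact threshold is a reliability of one half.

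## 1 Introduction

Agencies that fund training centers, schools, or clinics want to reward organizations for their practices and not for their circumstances. Raudenbush and Willms (1995) called the contribution of practice the Type B effect and explained why it is hard to identify. Randomizing participants within a site identifies the program impact there. That impact still combines practice with local context.

Hong et al. (2026) formalize the Type B effect as local relative effectiveness (LRE). They identify it by using the control group as a proxy for unmeasured context. Huang et al. (2026) develop Bayesian hierarchical models that account for sampling error in this proxy. They distinguish the *oracle LRE*, which adjusts for all local conditions, from the *pseudo LRE*, which adjusts for the control mean and the covariate means. Their inference concerns the pseudo LRE, and the two agree under an untestable comparability condition.

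This paper determines what a trial reveals about the oracle LRE when that condition fails in an arbitrary way.

### 1.1 Motivating Application: the National Job Corps Study (NJCS)

The NJCS randomized applicants at about 100 Job Corps centers. Hong et al. (2026) describe how comparability can fail in this study. Strong local demand for skilled labor may raise the earnings of program graduates while leaving control-group earnings unchanged. A center in such a market has a high pseudo LRE even if its practices are ordinary. No adjustment for control outcomes removes this advantage. Decisions about contracts therefore need rankings and intervals that remain justified in its presence.

### 1.2 Current Challenges

The first challenge is identification. Unexplained variation in impact can be divided between practice and unmeasured conditions in many ways. The value-added literature models such bias with normal hierarchical models and uses additional lotteries to estimate its size (Angrist et al., 2017). A multi-site trial has no lottery that moves participants between sites.

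The second challenge is estimation. Even under comparability, a nonlinear benchmark is a regression on a mismeasured covariate. With normal measurement error, its minimax rate is logarithmic (Fan & Truong, 1993). Huang et al. (2026) assume linearity and normality, and they list both challenges as open problems.

The third challenge is inference. Robust empirical Bayes intervals (Armstrong et al., 2022) protect against non-normal effects but require an approximately unbiased estimate of each effect. Unmeasured conditions destroy that unbiasedness.

### 1.3 Significance and Contributions

Our contributions concern identification, estimation, and inference.

(1) *The optimal ranking is identified without comparability* (Theorem 1). All forms of confounding that are consistent with the data differ through one number, and that number does not affect the ranking. Normality of the oracle LRE is exactly what makes this possible (Theorem 2).

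(2) *The ranking can be learned without learning the benchmark.* Ranking error is bounded by the error in fitting the data distribution, with no conditions on tails or dimension (Theorem 3). This gives a nearly parametric rate in a class where the effects themselves have logarithmic regret (Theorem 4).

(3) *We find the exact cost of confounding for confidence sets and attain it* (Theorem 5). The cost is zero at low reliability. We also give explicit intervals for unequal site sizes (Theorem 6).

Several tools come from earlier work. Theorem 1(a) is Tweedie's formula (Efron, 2011) with the roles of signal and noise exchanged. The same score structure underlies denoising with an unknown noise level (Tachella et al., 2024). Theorem 3 adapts the derivative argument of Jiang and Zhang (2009). Chen and Wu (2026) obtain sharper logarithms for compactly supported univariate priors. Regret bounds for hierarchical Bayes without confounding are due to Cannella et al. (2026) and Ignatiadis and Kankanala (2026).

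The closest work on intervals is by Zhang and Tuoto (2026). They show that conformal intervals with shrinkage factor one half have exact coverage under symmetric errors. We show that this factor is optimal in the normal model only when reliability is at least one half, and we find the optimum at every population.

## 2 The Oracle LRE: Estimand and Model

### 2.1 The Estimand

Let $\delta_j$ be the intention-to-treat effect at site $j$. Let $F_{Xj}$ and $F_{Uj}$ be the site's distributions of observed and unobserved pre-treatment conditions. Let $\boldsymbol\phi_{2j}$ collect its control mean and covariate means, and put $\boldsymbol\phi_j=(\delta_j,\boldsymbol\phi_{2j})$. The oracle and pseudo LREs are

$$\theta_j^*=\delta_j-\mathbb E[\delta_j\mid F_{Xj},F_{Uj}],\qquad \theta_j=\delta_j-\mathbb E[\delta_j\mid\boldsymbol\phi_{2j}].$$

Comparability states that they are equal. We do not assume it, and our target is $\theta_j^*$.

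Write the site's data as $D_j=(Y_j,W_j)$. Here $Y_j$ is the difference between the treatment and control means. The vector $W_j$ contains any data that are unchanged when a constant is added to all treated outcomes. It may include sample sizes, covariates, control outcomes, and deviations of treated outcomes from their mean. Then $D_j^0=(Y_j-\theta_j^*,W_j)$ represents the data of an organization performing at its benchmark.

**Assumption 1.** The pairs $(D_j^0,\theta_j^*)$ are independent and identically distributed. The oracle LRE is independent of $D_j^0$ and follows $\mathcal N(0,\sigma^2)$, with $\sigma>0$ unknown.

The model of Huang et al. (2026), combined with comparability, is a special case. Assumption 1 leaves the law of $D_j^0$ unrestricted. We call a joint law of $(D_j^0,\theta_j^*)$ a *population*, and we write $P$ for its data law.

Throughout, $Z$ is standard normal, $\varphi_a$ is the $\mathcal N(0,a)$ density, and $z=\Phi^{-1}(1-\alpha/2)$. Let $\mathcal P_\tau$ be the convex set of laws of $(\xi+\sqrt\tau Z,W)$ with $Z$ independent of $(\xi,W)$. Such a law has a density $p(y,w)$ that is smooth in $y$. Its *score* is

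$$s_P(y,w)=-\partial_y\log p(y,w),$$

which we set to zero where $p=0$. Under Assumption 1, $P\in\mathcal P_{\sigma^2}$.

### 2.2 Identification

All proofs appear in Appendix A.

**Theorem 1 (Identification of the optimal ranking).** *Suppose Assumption 1 holds.*

*(a) $\mathbb E[\theta_j^*\mid D_1,\dots,D_J]=\sigma^2s_P(D_j)$.*

*(b) The values of $\sigma^2$ consistent with $P$ form an interval with left endpoint zero. Each value determines the population.*

*Hence, in every population with data law $P$, selecting the sites with the largest scores maximizes the expected total oracle LRE of a tier of any given size.*

An analyst who knows the true distribution of the unmeasured conditions therefore cannot rank the sites better than one who knows only $P$. For any other distributional shape, even the order of two sites can be unidentified.

**Theorem 2 (Necessity of normality).** *Let $\zeta$ be non-normal with mean zero and variance one, and let $\tau>0$. There are two populations with the same data law, binary $W$, and $\mathcal N(0,\tau)$ sampling error in $Y$, with the following properties. In both, $\theta^*$ is independent of $D^0$. It is distributed as $\zeta$ in the first and as $\zeta/2$ in the second. There are sets $A$ and $B$ of positive probability such that $\mathbb E[\theta^*\mid D]$ is positive on $A$ and negative on $B$ in the first population, with both signs reversed in the second.*

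Normality is needed for exact identification. An approximate version holds without it when sampling error is large.

**Proposition 1.** *Let $Y=\xi+\theta^*+\sqrt\tau Z$, with $Z$ independent of $(\xi,W,\theta^*)$. Suppose only that $\theta^*$ has conditional mean zero and constant conditional variance $\sigma^2$ given $(\xi,W)$. Then every selection rule $f$ with values in $[0,1]$ satisfies*

$$\big|\mathbb E[\theta^*f(D)]-\sigma^2\,\mathbb E[s_P(D)f(D)]\big|\le \mathbb E|\theta^*|^3/\tau .$$

Among rules that select a given fraction of sites, thresholding the score thus loses at most $2\mathbb E|\theta^*|^3/\tau$. This loss is of third order in the scale of the effects.

### 2.3 Interpreting the Normal Hierarchical Model

When only site summaries are used, we consider the *summary model*

$$D_j=\boldsymbol\psi_j+\theta_j^*\boldsymbol e_1+\boldsymbol\epsilon_j,\qquad \boldsymbol\epsilon_j\sim\mathcal N(\boldsymbol 0,\boldsymbol\Sigma_j). \tag{1}$$

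The three terms are independent, $\boldsymbol\Sigma_j$ is known and positive definite, and $\boldsymbol e_1$ is the first coordinate vector. The vector $\boldsymbol\psi_j=\boldsymbol\phi_j-\theta_j^*\boldsymbol e_1$ carries all effects of local conditions.

The *normal model* adds $\boldsymbol\phi_j\sim\mathcal N(\boldsymbol m,\boldsymbol\Omega)$ with $\boldsymbol\Omega$ positive definite. This is the site-level model of Huang et al. (2026). In this model, let $\boldsymbol\beta$ be the slope of $\delta_j$ on $\boldsymbol\phi_{2j}$, and define

$$\sigma_\theta^2=\operatorname{Var}(\theta_j),\qquad r_j=Y_j-\mathbb E[Y_j\mid W_j],\qquad v_j=\operatorname{Var}(r_j),\qquad \lambda_j=\sigma_\theta^2/v_j .$$

We call $\lambda_j$ the *reliability*.

**Corollary 1.** *In the normal model, the score is $r_j/v_j$ and $\sigma^2$ ranges over $(0,\sigma_\theta^2]$. With known hyper-parameters, the credible interval for the pseudo LRE is*

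$$\lambda_jr_j\pm z\{v_j\lambda_j(1-\lambda_j)\}^{1/2}.$$

*It covers the oracle LRE with probability*

$$2\Phi\left(z\left\{\frac{\lambda_j(1-\lambda_j)}{\lambda_j^2+(1-2\lambda_j)\sigma^2/v_j}\right\}^{1/2}\right)-1 .$$

*This probability is at least $1-\alpha$ under all confounding if and only if $\lambda_j\le1/2$.*

The residual $r_j$ comes from the regression on the *noisy* summaries, with no correction for measurement error. When sampling covariances are equal, hierarchical modeling therefore rescales the plug-in residuals without changing their limiting order. This agrees with the nearly equal rank correlations that Huang et al. (2026) report for their Bayesian and least-squares site-level methods, such as 0.779 and 0.774.

## 3 Ranking Organizations with Bayesian Hierarchical Models

Let $\hat s_j$ be a ranking statistic for site $j$, and put $R=J^{-1}\sum_j\mathbb E\{s_P(D_j)-\hat s_j\}^2$. By Theorem 1, filling a tier according to $\hat s_j$ loses at most $\sigma^2\sqrt R$ in expected total LRE per site evaluated.

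We also use a scale-free criterion. Let $\rho(\hat s_j)$ be the correlation of $\hat s_j$ with $\theta_j^*$ given the other sites, replaced by zero if it is negative or undefined. Theorem 1 and least squares give

$$\rho(s_P)^2-\rho(\hat s_j)^2=\sigma^2\min_{a\ge0,\,c}\mathbb E\big[\{s_P(D_j)-a\hat s_j-c\}^2\mid D_{-j}\big]. \tag{2}$$

The expectation of (2), averaged over sites, is the *ranking regret*. It is at most $\sigma^2R$.

### 3.1 Goodness of Fit Controls the Ranking

Write $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$, and let $[x]_b$ denote $x$ truncated to $[-b,b]$.

**Theorem 3.** *There is an absolute constant $C$ for which the following hold.*

*(a) Let $P,Q\in\mathcal P_\tau$, $0<\eta\le e^{-1}$, and $b^2=8\log(1/\eta)/\tau$. Then*

$$\mathbb E_P\big(s_P-[s_Q]_b\big)^2\le C\tau^{-1}\log^3(1/\eta)\,\{H^2(P,Q)+\eta\}.$$

*(b) Let $P\in\mathcal P_\tau$ and $J\ge3$. Let $\Pi$ be a prior on populations that satisfy Assumption 1 and have dominated data laws in $\mathcal P_\tau$, with a posterior defined $P$-almost surely. Put*

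$$\hat s_j=\Big[\mathbb E_\Pi\big(\theta_j^*/\sigma^2\mid D_1,\dots,D_J\big)\Big]_b,\qquad b^2=8\log J/\tau. \tag{3}$$

*If $\bar Q$ is the posterior predictive law based on $J-1$ sites, then*

$$R\le C\tau^{-1}\log^3J\,\{\mathbb E H^2(P,\bar Q)+J^{-1}\}.$$

The prior need not contain the true population. It may assume comparability when comparability is false, and its posterior for $\sigma$ may be inconsistent. Only the fit to the observable distribution matters. The truncation need not affect tier assignments, because ties can be broken by the untruncated value.

### 3.2 A Nonparametric Model for Local Conditions

Let $\Theta$ be a finite union of labeled closed cubes in $\mathbb R^k$. On each cube, let $f_\vartheta$ be an exponential family of densities for $D^0$ with natural parameter $\vartheta$. We require each cube to lie in the interior of its natural parameter space. Let $\mathcal M$ contain all populations satisfying Assumption 1 in which

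$$D^0\sim\int f_\vartheta\,G(d\vartheta),\qquad \sigma^2\in[t_1,t_2].$$

Here $G$ is *any* distribution on $\Theta$, and $0<t_1<t_2$ are fixed.

This class covers the summary model with finitely many sampling covariances and bounded $\boldsymbol\psi_j$. It also covers the individual-level models of Huang et al. (2026) with bounded site sizes and compact parameter ranges, and it permits discrete covariates. No continuity of the benchmark is required.

Give $G$ a Dirichlet process prior with total mass one and uniform base measure. Give $\sigma^2$ an independent uniform prior on $[t_1,t_2]$.

**Theorem 4 (Rankings and magnitudes).**

*(a) The statistic (3), with $\tau=t_1$, satisfies $\sup_{\mathcal M}R\le C(\log J)^{k+4}/J$. The constant depends only on $\mathcal M$.*

*(b) Suppose $f_\vartheta$ is the $\mathcal N_2(\vartheta,I)$ density, $\Theta=[-1,1]^2$, and $[t_1,t_2]=[1,2]$. There is $c>0$ such that, for large $J$, the minimax ranking regret is at least $c/J$, whereas*

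$$\inf_{\hat\theta_j}\ \sup_{\mathcal M}\ \mathbb E\big(\hat\theta_j-\mathbb E[\theta_j^*\mid D_j]\big)^2\ge c\left(\frac{\log\log J}{\log J}\right)^2 .$$

The ranking rate in (a) is therefore optimal up to logarithms. The slow rate for magnitudes reflects the known difficulty of estimating a normal component of unknown variance (Matias, 2002). Ranking avoids this difficulty.

## 4 Confidence Sets for the Oracle LRE

We now work in the summary model (1). Sets $C_1,\dots,C_J$, possibly randomized, are *valid* if

$$J^{-1}\sum_j\Pr(\theta_j^*\in C_j)\ge1-\alpha$$

for every $\sigma>0$ and every distribution $G$ of $\boldsymbol\psi_j$. No moment or support condition is imposed.

### 4.1 The Shortest Valid Sets

In this subsection, $\boldsymbol\Sigma_j=\boldsymbol\Sigma$ for all $j$. A *rule* $\pi(x,d)\in[0,1]$ gives the probability that the reported set contains $x$ when the site's data equal $d$. Its coverage is $\mathbb E\pi(\theta^*,D)$, and its expected length is $\ell_P(\pi)=\mathbb E_P\int\pi(x,D)\,dx$. Define

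$$L(P)=\inf\{\ell_P(\pi):\ \pi\text{ has coverage at least }1-\alpha\text{ in every population with data law }P\}.$$

Let $\bar\sigma^2$ be the largest LRE variance consistent with $P$ in model (1). If the pseudo LRE is normal and independent of $\boldsymbol\phi_{2j}$, then $\bar\sigma^2$ is its variance, whatever the shape of the benchmark. The value $\sigma=\bar\sigma$ then represents comparability.

Let $L_0(P)$ be the shortest expected length that gives coverage $1-\alpha$ in the single population with $\sigma=\bar\sigma$. This is the length of the oracle Bayes highest-density set. The cost of confounding is $L(P)-L_0(P)$.

**Theorem 5 (The exact cost of confounding).**

*(a) Every valid procedure satisfies $J^{-1}\sum_j\mathbb E|C_j|\ge L(P)$, for every $J$ and $P$.*

*(b) One procedure is valid for every $J\ge2$ and satisfies $\mathbb E|C_j|\to L(P)$ at every $P$ with $\mathbb EY^2<\infty$.*

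*(c) In the normal model, with $\lambda^*=\min(\lambda,1/2)$,*

$$L(P)=2z\{v\lambda^*(1-\lambda^*)\}^{1/2}.$$

*Thus $L(P)=L_0(P)$ if and only if $\lambda\le1/2$.*

*(d) There is $c_\alpha>0$, depending only on $\alpha$, such that $L(P)=L_0(P)$ for every $P$ with $\bar\sigma^2\le c_\alpha/(\boldsymbol\Sigma^{-1})_{11}$.*

Parts (b) and (d) together show that, at low reliability, valid sets can asymptotically match a Bayesian who knows the entire between-site distribution and assumes comparability. They need neither that knowledge nor that assumption.

### 4.2 Explicit Intervals for Unequal Site Sizes

The procedure in Theorem 5(b) is not meant for computation. The following one requires only low-dimensional searches. It combines conformal risk control (Angelopoulos et al., 2024) with maximization over a confidence set (Berger & Boos, 1994).

Split the sites into two halves and fix $0<\gamma<\alpha$. Use one half to estimate $\boldsymbol m$ and a positive definite $\boldsymbol\Omega$, for example by the method of Huang et al. (2026). For the $n$ sites in the other half, compute plug-in values $\hat r_j,\hat v_j,\hat\lambda_j,\hat{\boldsymbol\beta}$, and set

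$$a_j=\min(\hat\lambda_j,1/2),\qquad \kappa_j=\{\hat v_ja_j(1-a_j)\}^{1/2},\qquad \boldsymbol u=(1,-\hat{\boldsymbol\beta}^T)^T.$$

All sums below run over this second half. With $\chi^2_{n,\gamma}$ denoting the lower $\gamma$-quantile, define

$$\hat\sigma_U^2=\inf\Big\{t\ge0:\ \sum_j\frac{\{\boldsymbol u^T(D_j-\hat{\boldsymbol m})\}^2}{t+\boldsymbol u^T\boldsymbol\Sigma_j\boldsymbol u}\le\chi^2_{n,\gamma}\Big\},$$

$$h_j(q,s)=\Pr\nolimits_Z\big(|a_j\hat r_j+(1-2a_j)^{1/2}sZ|>q\kappa_j\big),$$

$$\hat q=\inf\Big\{q\ge0:\ 1+\sum_jh_j(q,s)\le(\alpha-\gamma)n\ \text{ for all }0\le s\le\hat\sigma_U\Big\},$$

where $\inf\emptyset=\infty$. Report $C_j=a_j\hat r_j\pm\hat q\kappa_j$, and then exchange the two halves. If every $a_j$ equals $1/2$, this is essentially the interval of Zhang and Tuoto (2026).

**Theorem 6.**

*(a) These intervals have average coverage at least $1-\alpha$ for every $J$, every $\sigma$, and every fixed configuration $\boldsymbol\psi_1,\dots,\boldsymbol\psi_J$.*

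*(b) Suppose the normal model holds, the $\boldsymbol\Sigma_j$ are bounded, the estimates are consistent, and $\gamma=1/J$. Then the endpoints of $C_j$ differ by $o_P(1)$ from*

$$\lambda_j^*r_j\pm z\{v_j\lambda_j^*(1-\lambda_j^*)\}^{1/2},\qquad \lambda_j^*=\min(\lambda_j,1/2).$$

## 5 Discussion

The three usual outputs of a hierarchical analysis respond differently to unmeasured conditions.

- The optimal ranking does not change.
- Intervals remain available. In the normal model, it suffices to cap the reliability at one half.
- Tier probabilities are not identified. In the normal model they approach their prior values as $\sigma$ decreases, so they should be reported over a range of $\sigma$.

In the NJCS, Huang et al. (2026) report posterior mean LREs with a standard deviation of 2.5 dollars per week. By Corollary 1, this corresponds to a reliability below one half whenever the residual standard deviation exceeds 5 dollars. The center-level arm means have standard deviations near 40 dollars, so the study plausibly lies in the regime where protection is asymptotically free. We have not reanalyzed the data or run simulations.

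Several limitations remain. Assumption 1 is substantive. It excludes effects whose variance depends on local conditions, and practice that varies systematically with those conditions still belongs to the benchmark. An optimal ranking may be only weakly informative when $\sigma$ is small. Our coverage guarantee is an average over sites and does not apply separately to selected extremes. Finally, we have not optimized the logarithmic powers or determined the best constant $c_\alpha$.

## Appendix A: Proofs and Derivations

### Proof of Theorem 1

Let $P^0(\cdot\mid w)$ be the conditional law of $Y-\theta^*$. Then

$$p(y\mid w)=\int\varphi_{\sigma^2}(y-x)\,P^0(dx\mid w).$$

The identity $x\varphi_{\sigma^2}(x)=-\sigma^2\varphi_{\sigma^2}'(x)$ and independence across sites give (a).

The conditional characteristic function of $Y$ is that of $Y-\theta^*$ multiplied by $e^{-\sigma^2u^2/2}$. Hence $(P,\sigma^2)$ determines the population. If $0<t<\sigma^2$, split $\theta^*$ into independent normal variables with variances $t$ and $\sigma^2-t$. Treating the second as an unmeasured condition leaves $P$ unchanged. This proves (b). The final assertion follows by conditioning on the data. ∎

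### Proof of Theorem 2

Let $\theta_1$ and $\theta_2$ be independent and distributed as $\zeta$ and $\zeta/2$. Define the continuous functions

$$n_i(y)=\mathbb E[\theta_i\varphi_\tau(y-\theta_1-\theta_2)],\qquad i=1,2.$$

Then $\int n_i=0$ and $\int y\,n_i(y)\,dy=\operatorname{Var}(\theta_i)$.

We first show that $n_1$ and $n_2$ are linearly independent, by an argument in the style of Kagan et al. (1973). If they are dependent, their first moments give $n_1=4n_2$. Let $h$ be the characteristic function of $\zeta$, and put $g=h'/h$ near zero. Taking Fourier transforms gives $g(u)=2g(u/2)$. Therefore

$$g(u)=\lim_{i\to\infty}2^ig(u/2^i)=g'(0)u=-u .$$

Thus $h(u)=e^{-u^2/2}$ near zero. All moments of $\zeta$ are then those of the normal law, so $\zeta$ is normal, a contradiction.

It follows that the convex cone generated by the points $(n_1(y),n_2(y))$ is all of $\mathbb R^2$. Otherwise a nontrivial linear combination of $n_1$ and $n_2$ would be nonnegative with integral zero, and hence identically zero. There are therefore finitely supported laws $G_+$ and $G_-$ such that $\int(n_1,n_2)(-x)\,G_\pm(dx)$ is a positive multiple of $\pm(1,-1)$.

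Let $W$ be a fair sign and let $U\mid W\sim G_W$, independently of $(\theta_1,\theta_2,Z)$. Put

$$Y=U+\theta_1+\theta_2+\sqrt\tau Z .$$

In population $i$, the oracle LRE is $\theta_i$ and the remaining non-sampling terms are local conditions. Its posterior mean has the sign of $\int n_i(y-x)\,G_W(dx)$. By continuity, we can take $A=\{W=+,|Y|<\epsilon\}$ and $B=\{W=-,|Y|<\epsilon\}$ for small $\epsilon$. ∎

### Proof of Proposition 1

Put $\bar f(x,w)=\mathbb Ef(x+\sqrt\tau Z,w)$, and let primes denote derivatives in $x$. Then

$$|\bar f''|\le\mathbb E(Z^2-1)_+/\tau<1/(2\tau),\qquad \mathbb E[s_Pf]=\mathbb E\bar f'(\xi+\theta^*,W).$$

Taylor expansion at $\xi$ shows that $\mathbb E[\theta^*\bar f(\xi+\theta^*,W)]$ differs from $\sigma^2\mathbb E\bar f'(\xi,W)$ by at most $\mathbb E|\theta^*|^3/(4\tau)$. Also, $\sigma^2\mathbb E[s_Pf]$ differs from the same quantity by at most $\sigma^2\mathbb E|\theta^*|/(2\tau)\le\mathbb E|\theta^*|^3/(2\tau)$. Adding the two bounds proves the claim. ∎

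### Proof of Corollary 1

Dividing characteristic functions shows that $\boldsymbol\psi_j$ must be normal with covariance $\boldsymbol\Omega-\sigma^2\boldsymbol e_1\boldsymbol e_1^T$. By the Schur complement, this matrix is positive semidefinite exactly when $\sigma^2\le\sigma_\theta^2$. The case $\sigma=\sigma_\theta$ gives the joint law of the pseudo LRE and the data.

Thus $(\theta_j^*,r_j)$ is jointly normal, has covariance $\sigma^2$, and is independent of $W_j$. This gives the score and the posterior. For any constant $a$,

$$\operatorname{Var}(ar_j-\theta_j^*)=a^2v_j+(1-2a)\sigma^2. \tag{4}$$

Taking $a=\lambda_j$ gives the coverage formula, and the threshold follows from the sign of $1-2\lambda_j$. ∎

### Proof of Theorem 3

*Part (a).* Rescale so that $\tau=1$. Use the average of the two laws of $W$ as the dominating measure for $w$. Put $\bar p=(p+q)/2$ and $d=(p-q)/2$. Norms and expectations refer to $\bar p$ unless stated otherwise. Define

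$$s=-\partial_y\bar p/\bar p,\qquad u_i=(-1)^i\partial_y^id/\bar p .$$

Under $\bar p$, write $Y=\xi+Z$, and let $S=\pm1$ indicate whether the observation came from $P$ or $Q$. Then $s=\mathbb E[Z\mid D]$ and $u_i=\mathbb E[S\,\mathrm{He}_i(Z)\mid D]$, where $\mathrm{He}_i$ is the Hermite polynomial. We use $\|\mathrm{He}_i(Z)\|_2=\sqrt{i!}$ and the hypercontractive bound $\|\mathrm{He}_i(Z)\|_4\le3^{i/2}\sqrt{i!}$ (Janson, 1997, Chapter 5). By Jensen's inequality, both values bound the corresponding norms of $u_i$. Also $|u_0|\le1$ and $\|u_0\|_2\le H(P,Q)$.

Jensen's inequality further gives

$$\mathbb E[s^2\mathbf 1(|s|>b)]\le12e^{-b^2/4}\,\mathbb Ee^{Z^2/3}\le25\eta^2. \tag{5}$$

The same bound holds for $s_P$ under $P$.

Direct differentiation yields

$$\partial_y(u_{i-1}u_i\bar p)=(s\,u_{i-1}u_i-u_i^2-u_{i-1}u_{i+1})\,\bar p .$$

The function $u_{i-1}u_i\bar p$ and its derivative are integrable, so the right side integrates to zero. Put

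$$K=\lceil\log(1/\eta)\rceil,\qquad \Delta_0=\{H^2(P,Q)+\eta\}^{1/2},\qquad \Delta_i=\|u_i\|_2\quad(i\ge1).$$

Split the term containing $s$ at $|s|=b$, and apply Hölder's inequality and (5). For $1\le i\le K$, this gives

$$\Delta_i^2\le\Delta_{i-1}\Delta_{i+1}+b\Delta_{i-1}\Delta_i+5\eta(3K)^i. \tag{6}$$

Suppose that $\Delta_1>2K(b+5)\Delta_0$. If the first $i$ ratios $\Delta_l/\Delta_{l-1}$ are all at least $K(b+5)$, then $\Delta_{i-1}\Delta_i\ge\eta(5K)^i$. Dividing (6) by this product gives

$$\Delta_{i+1}/\Delta_i\ge\Delta_i/\Delta_{i-1}-(b+5).$$

By induction, the first $K$ ratios are all at least $K(b+5)$. Then $\Delta_K\ge e^{-K/2}(5K)^K>\sqrt{K!}$, which is impossible. Hence $\Delta_1\le2K(b+5)\Delta_0$.

On the set $\{|u_0|\le1/2\}$,

$$|s_P-s_Q|=\frac{2|u_1-su_0|}{1-u_0^2}\le\tfrac83|u_1-su_0|,$$

and (5) gives $\|su_0\|_2\le b\Delta_0+5\eta$. The complementary set has probability at most $4\Delta_0^2$, and on it the truncated scores differ by at most $2b$. Since $p\le2\bar p$,

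$$\mathbb E_P([s_P]_b-[s_Q]_b)^2\le C\log^3(1/\eta)\,\Delta_0^2 .$$

Applying (5) to $s_P$ removes its truncation and proves (a).

*Part (b).* Let $\Pi_{-j}$ be the posterior without site $j$. Theorem 1 and Bayes' rule give

$$\mathbb E_\Pi(\theta_j^*/\sigma^2\mid D_1,\dots,D_J)=-\frac{\int\partial_yq(D_j)\,d\Pi_{-j}}{\int q(D_j)\,d\Pi_{-j}}=s_{\bar Q}(D_j).$$

The law $\bar Q$ belongs to $\mathcal P_\tau$ and is independent of $D_j$. Apply (a) conditionally, with $\eta=1/J$. ∎

### Proof of Theorem 4

*Part (a).* We follow the moment-matching method of Ghosal and van der Vaart (2001) and the square-root argument of Walker (2004). Constants depend only on $\mathcal M$. It suffices to treat large $J$. Put $n=J-1$ and $\eta=J^{-3}$.

*Approximation.* Divide $\Theta$ into finitely many cubes of small fixed radius $r$. On a cube with center $\vartheta_0$ and sufficient statistic $T$,

$$f_\vartheta=c(\vartheta)e^{(\vartheta-\vartheta_0)^TT}f_{\vartheta_0},\qquad \int e^{2r\|T\|_1}f_{\vartheta_0}<\infty,$$

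with $c(\vartheta)$ bounded. Truncating the exponential at degree $l$ has $L^1$ error at most $C2^{-l}$. Thus every $f_\vartheta$ is within $\eta$ of a linear combination of $O(\log^kJ)$ fixed functions, with coefficients bounded in $\vartheta$.

By Carathéodory's theorem, the mean of these coefficients under any $G$ is matched by a law with at most $K=O(\log^kJ)$ atoms. The two mixtures then differ by at most $2\eta$ in $L^1$.

The data density is $L^1$-Lipschitz in the weights, in each atom within its cube, and in $\sigma^2$. Rounding these quantities covers $\mathcal M$ by $\exp(CK\log J)$ balls of $L^1$ radius $C\eta$.

*Prior mass.* Partition $\Theta$ into cells of diameter at most $C\eta$ and base measure at least $c\eta^k$. Consider the cells containing the atoms that approximate the true $G$, with target masses $g_i$. Give the union of the remaining cells target mass zero.

The Dirichlet process masses of these sets are normalized independent gamma variables with shapes in $[c\eta^k,1]$. A gamma density with shape $a\le1$ is at least $ca$ on $(0,2]$. So all the gamma variables lie in their intervals $[g_i,g_i+\eta/(K+1)]$ with probability at least $\exp(-CK\log J)$. Including $\sigma^2$, the same lower bound holds for the prior mass of a ball $B$ of radius $C\eta$ around $P$.

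Choose $\Lambda=C\log^{k+1}J\ge\log J$ so that $\Pi(B)\ge e^{-\Lambda}$ and the covering has at most $e^\Lambda$ balls.

*Posterior concentration.* Put $x=20\Lambda/n$. Make the covering into a partition, and call a cell *far* if the center of its ball has squared Hellinger distance at least $x$ from $P$. Since $H^2\le\|\cdot\|_1$, every mixture $q$ of members of a far cell has $H^2(P,Q)\ge x/4$. Hence $\int\sqrt{pq}\le e^{-x/8}$.

For a far cell $A$, put $I_A=\int_A\prod_{l\le n}(q/p)(D_l)\,d\Pi$. Each new observation multiplies this integral by $(q/p)(D_l)$ for some such mixture $q$. Successive conditioning gives $\mathbb E\sqrt{I_A}\le e^{-nx/8}$.

The prior average over $B$ of the $n$-fold product densities is within $Cn\eta$ of the true product density in $L^1$. The posterior denominator is therefore at least $e^{-\Lambda}/2$, except with probability $Cn\eta$. Since a probability is at most its square root, the expected posterior mass of the far cells is at most

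$$Cn\eta+\sqrt2\,e^{3\Lambda/2-nx/8}\le C/J .$$

Members of the other cells have $H^2(P,Q)\le9x/4$. By convexity, $\mathbb EH^2(P,\bar Q)\le C\log^{k+1}J/J$. Theorem 3(b) completes the proof.

*Part (b), ranking.* Take $\sigma^2=1$ and $\vartheta=\pm(\epsilon,1)$ with equal probabilities. The score is

$$s_\epsilon(y,w)=\{y-\epsilon\tanh(w+\epsilon y/2)\}/2 .$$

Compare $\epsilon=0$ with $\epsilon=J^{-1/2}$. The Kullback–Leibler divergence per site is at most $\epsilon^2/4$. So the two laws of the other $J-1$ sites have total variation distance below $1/2$.

Both densities are bounded below on $[-1,1]^2$. In $L^2([-1,1]^2)$ modulo constants, the two scores have norms bounded below. They span lines at an angle of at least $c\epsilon$, because $\tanh w$ is not an affine function of $y$. Any line therefore makes an angle of at least $c\epsilon/2$ with one of them. By (2), the two conditional regrets of any ranking function sum to at least $c'\epsilon^2$. Integrating against the minimum of the two laws of the other sites proves the bound.

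*Part (b), magnitudes.* We use Gaussian quadrature, as in Wu and Yang (2020). Put $K=\lceil4\log J/\log\log J\rceil$ and $\Delta=1/(4K)$. Let $X$ follow the $K$-point Gauss quadrature law for $\mathcal N(0,\Delta)$, which matches moments through order $2K-1$. The zeros of $\mathrm{He}_K$ have modulus at most $2\sqrt K$, so $|X|\le1$.

In population 1, let $\vartheta=(X,0)$ and $\sigma^2=1$. In population 2, let $\vartheta=0$ and $\sigma^2=1+\Delta$. Expand the normal density in its location, and use $\|\varphi_1^{(l)}\|_1\le\sqrt{l!}$ and $\mathbb E|Z|^l\le\sqrt{l!}$. For large $J$,

$$\|p_1-p_2\|_1\le\sum_{l\ge2K}\big\{(l!)^{-1/2}+\Delta^{l/2}\big\}\le J^{-3}.$$

The second score is $s_2=y/(2+\Delta)$. Apply Theorem 3(a) with $\eta=J^{-3}$, followed by Markov's inequality. The event

$$\{1\le Y_j\le2,\ |s_1(D_j)-s_2(D_j)|\le1/J\}$$

then has probability bounded away from zero under population 2. On this event, the oracle means $s_1$ and $(1+\Delta)s_2$ differ by at least $\Delta/4$. The laws of the full sample differ by at most $J^{-2}$ in $L^1$. The two risks of any estimator therefore sum to at least $c\Delta^2$. ∎

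### Proof of Theorem 5

Let $\mathcal I(P)$ be the set of pairs $(G,t)$, with LRE variance $t\ge0$, that have data law $P$. Including $t=0$ does not change $L(P)$, because adding the point zero to a set costs no length.

We need a compactness fact. Suppose the data laws of $(G_i,t_i)$ converge weakly to $P$. Since $\Pr(|Y|\le M)\le2M(2\pi t_i)^{-1/2}$, the $t_i$ are bounded. The $G_i$ are then tight. Along a subsequence, the pairs converge to a member of $\mathcal I(P)$, and the joint laws of $(\theta^*,D)$ converge weakly. In particular, $\mathcal I(P)$ is compact and $\bar\sigma^2$ is attained.

The law $P$ determines the law of $\boldsymbol\phi_j$, and every consistent $t$ satisfies $t\le\operatorname{Var}(\delta_j\mid\boldsymbol\phi_{2j})$. This justifies the description of $\bar\sigma^2$ in Section 4.1.

*Part (a).* Put $\pi(x,d)=J^{-1}\sum_j\Pr(x\in C_j\mid D_j=d)$. The other sites are independent of $(\theta_j^*,D_j)$, and their law depends only on $P$. So $\pi$ has coverage at least $1-\alpha$ in every population with data law $P$. Its expected length is $J^{-1}\sum_j\mathbb E|C_j|$.

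*Part (b), construction.* List continuous rules $\pi_1,\pi_2,\dots$ that are uniformly dense among the continuous rules supported in each box $[-M,M]^{1+\dim D}$, $M\in\mathbb N$. Let $M_i$ be the radius of a box supporting $\pi_i$.

For site $j$, use the other $n=J-1$ sites as follows. Let $\mathcal B$ contain all pairs $(G,t)$ whose data law is at Kolmogorov distance less than $n^{-1/3}$ from the empirical law. By the Vapnik–Chervonenkis inequality, the true pair lies outside $\mathcal B$ with probability at most a distribution-free number $\gamma_J=O(e^{-cJ^{1/3}})$.

Call $\pi_i$ *feasible* if its coverage is at least $1-\alpha+\gamma_J+1/J$ throughout $\mathcal B$. Among feasible rules with $i\le J$, choose the rule $\hat\pi$ that minimizes empirical length plus $M_in^{-1/3}$. If none is feasible, take $\hat\pi\equiv1$. With $V$ an independent uniform variable, report

$$C_j=\{x:\hat\pi(x,D_j)>V\}\cap\Big\{x:|Y_j-2x|\le\max_{l\ne j}|Y_l|\Big\}.$$

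The first set misses with probability at most $\alpha-1/J$ when $\gamma_J+1/J\le\alpha$. The variable $Y_j-2\theta_j^*$ has the law of $Y_j$ and is independent of the other sites. So the second set misses with probability at most $1/J$. If $\gamma_J+1/J>\alpha$, report $\mathbb R$ instead. The procedure is therefore valid.

*Part (b), approximation.* Fix $P$ and $0<\epsilon<1$. We claim that some $\pi_i$ has coverage strictly above $1-\alpha$ throughout $\mathcal I(P)$ and length at most $L(P)+C_P\epsilon$.

Start with an admissible rule in the definition of $L(P)$ of length at most $L(P)+\epsilon$. Mix it, with weight $\epsilon$, with a fixed interval $[-M,M]$ that has coverage $1-\alpha/2$ for all $t\le\bar\sigma^2$. The mixture has coverage at least $1-\alpha+\epsilon\alpha/2$ for $t>0$.

Next, choose a continuous compactly supported rule that vanishes for $|x|>2\epsilon$ and equals one for $|x|\le\epsilon$ and $d$ in a large box. Its length is at most $4\epsilon$. Its coverage exceeds $1-\alpha$ for all $t\le t_0$, for some $t_0>0$.

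For $t\in[t_0,\bar\sigma^2]$, the joint densities of $(\theta^*,D)$ are uniformly bounded and tight. The density of $P$ is also bounded. We can therefore truncate the mixture to a large box and approximate it in $L^1$ by a continuous rule, losing less than $\epsilon\alpha/4$ in coverage and adding at most $\epsilon$ to length.

The maximum of these two continuous rules has coverage above $1-\alpha$ on $\mathcal I(P)$. By compactness, the margin is uniform. A sufficiently close member of the list proves the claim.

*Part (b), convergence.* Let $E_J$ be the event that the empirical law is within $n^{-1/3}$ of $P$ and that, for all $i\le J$, the empirical length of $\pi_i$ is within $M_in^{-1/3}$ of $\ell_P(\pi_i)$. Hoeffding's inequality gives $\Pr(E_J^c)=O(Je^{-cJ^{1/3}})$.

On $E_J$, every data law arising from $\mathcal B$ is within $2n^{-1/3}$ of $P$. By the compactness fact, the rule $\pi_i$ from the claim is feasible on $E_J$ for all large $J$. Consequently,

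$$\ell_P(\hat\pi)\le\ell_P(\pi_i)+2M_in^{-1/3}\quad\text{on }E_J .$$

Off $E_J$, we have $|C_j|\le\max_{l\ne j}|Y_l|$. This contributes at most $\{J\,\mathbb EY^2\Pr(E_J^c)\}^{1/2}\to0$ to the expected length. Letting $\epsilon\to0$ and using (a) proves (b).

*Part (c).* By (4), the interval $\lambda^*r\pm z\{v\lambda^*(1-\lambda^*)\}^{1/2}$ has coverage at least $1-\alpha$ for all $\sigma^2\le\lambda v$. In the population with $\sigma^2=\lambda^*v$, it is the highest-density set of a normal posterior with constant variance. By the Neyman–Pearson lemma, no rule with that coverage is shorter. The same lemma gives $L_0(P)=2z\{v\lambda(1-\lambda)\}^{1/2}$.

*Part (d).* Rescale so that $\bar\sigma=1$, and put $\tau=1/(\boldsymbol\Sigma^{-1})_{11}$. The sampling error contains an independent $\mathcal N(0,\tau)$ component in its first coordinate. Hence there is a pair $(\xi,W)$ such that, in the population with LRE variance $t\le1$,

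$$Y=\xi+\theta^*+(\tau+1-t)^{1/2}Z .$$

Let $p_a$ be the density of $(\xi+\sqrt aZ,W)$. The posterior density of $\theta^*$ is $\varphi_t(x)f_t(x,D)$, where

$$f_t(x,D)=p_{\tau+1-t}(Y-x,W)/p_{\tau+1}(Y,W).$$

Convolution contracts $L^1$. Thus, for $\tau\ge1$ and with absolute constants,

$$\mathbb E_P|f_t-1|\le\frac{C(1+|x|)}{\sqrt\tau},\qquad \mathbb E_P|\partial_xf_t|\le\frac C{\sqrt\tau},\qquad \mathbb E_P|\partial_x^2f_t|\le\frac C\tau. \tag{7}$$

The shortest set for $t=1$ is $S=\{x:\varphi_1(x)f_1(x,D)>c\}$, with $c$ chosen to give coverage $1-\alpha$. Such a $c$ exists because the posterior density is analytic and nonconstant in $x$. It suffices to show that $S$ has coverage at least $1-\alpha$ for every $t\le1$ once $\tau$ is large, uniformly in the law of $(\xi,W)$.

Take any sequence of populations with $\tau\to\infty$. By (7), $f_1\to1$ uniformly on compact sets in probability, and $\mathbb E_P\int\varphi_1|f_1-1|\to0$. The coverage constraint then forces $c\to\varphi_1(z)$. Therefore $\mathbf 1_S(x)\to\mathbf 1(|x|<z)$ in probability for every $|x|\ne z$. Also, $S\supseteq[-0.9z,0.9z]$ with probability tending to one.

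For $t\le1/2$, the miscoverage is consequently at most $2\{1-\Phi(0.9\sqrt2\,z)\}+o(1)$, which is eventually below $\alpha$. For $t\in[1/2,1]$, the heat equation shows that the derivative of the coverage in $t$ is

$$\tfrac12\,\mathbb E_P\int_S\big(\varphi_t''f_t-\varphi_t\,\partial_x^2f_t\big)\,dx .$$

By (7), this converges uniformly in $t$ to $\tfrac12\int_{-z}^z\varphi_t''=\varphi_t'(z)<0$. So the coverage is eventually decreasing on $[1/2,1]$, and it is at least its value $1-\alpha$ at $t=1$. Since the sequence was arbitrary, a uniform threshold for $\tau$ exists. ∎

### Proof of Theorem 6

*Part (a).* Condition on the half used for estimation. At $t=\sigma^2$, the sum defining $\hat\sigma_U$ has a noncentral $\chi^2_n$ distribution. The sum decreases in $t$, so $\Pr(\hat\sigma_U<\sigma)\le\gamma$.

Now also condition on $D_j^0$, and write $\hat r_j=r_j^0+\theta_j^*$. The two variables

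$$a_j\hat r_j-\theta_j^*\qquad\text{and}\qquad a_j\hat r_j+(1-2a_j)^{1/2}\sigma Z$$

are both normal with mean $a_jr_j^0$ and variance $(1-a_j)^2\sigma^2$. Hence, for any $q$ that depends only on the other sites,

$$\Pr(|a_j\hat r_j-\theta_j^*|>q\kappa_j)=\mathbb Eh_j(q,\sigma). \tag{8}$$

Define

$$q_0=\inf\Big\{q\ge0:\sum_ih_i(q,\sigma)\le(\alpha-\gamma)n\Big\},$$

$$q_j=\inf\Big\{q\ge0:1+\sum_{i\ne j}h_i(q,\sigma)\le(\alpha-\gamma)n\Big\}.$$

Since $0\le h_j\le1$, we have $q_0\le q_j$. On the event $\{\hat\sigma_U\ge\sigma\}$, we also have $q_j\le\hat q$. The value $q_j$ does not depend on site $j$, and each $h_j$ is nonincreasing and right-continuous in $q$. By (8),

$$\sum_j\Pr(\theta_j^*\notin C_j)\le n\gamma+\sum_j\mathbb Eh_j(q_j,\sigma)\le n\gamma+\mathbb E\sum_jh_j(q_0,\sigma)\le n\alpha .$$

The same bound holds for the other half.

*Part (b).* By passing to subsequences and conditioning, we may treat the estimates as a deterministic convergent sequence. Uniformly in $j$, the variable $\boldsymbol u^T(D_j-\hat{\boldsymbol m})$ is normal with mean $o(1)$ and variance $\sigma_\theta^2+\boldsymbol u^T\boldsymbol\Sigma_j\boldsymbol u+o(1)$. Also $\chi^2_{n,1/J}/n\to1$. Chebyshev's inequality, applied at $t=\sigma_\theta^2\pm\epsilon$, gives $\hat\sigma_U\to\sigma_\theta$ in probability.

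For fixed $q>0$, uniformly in $j$ and in bounded $s$,

$$\mathbb Eh_j(q,s)=2\left[1-\Phi\left(q\left\{\frac{v_j\lambda_j^*(1-\lambda_j^*)}{(\lambda_j^*)^2v_j+(1-2\lambda_j^*)s^2}\right\}^{1/2}\right)\right]+o(1).$$

The main term is nondecreasing in $s$, is equicontinuous in $s$ across sites, and equals $2\{1-\Phi(q)\}$ at $s=\sigma_\theta$.

The sets $\{(x,y):|x+sy|>q\}$, indexed by $s$, form a Vapnik–Chervonenkis class. Apply the uniform law of large numbers for independent observations to the points $(a_j\hat r_j,(1-2a_j)^{1/2}Z_j)/\kappa_j$, with independent standard normal $Z_j$. Averaging over the $Z_j$ then shows that $n^{-1}\sum_jh_j(q,s)$ is close to its mean, uniformly in $s$. Hence

$$\sup_{s\le\hat\sigma_U}n^{-1}\sum_jh_j(q,s)\to2\{1-\Phi(q)\}\quad\text{in probability}.$$

Monotonicity in $q$ gives $\hat q\to z$, and the convergence of the endpoints follows. ∎
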